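\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\B{\mathcal B}
\def\C{\mathcal C}
\def\O{\mathcal O}
\def\Sp{\mathcal S}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\fS{\mathfrak S}
\def\fD{\mathfrak D}
\def\fF{\mathfrak F}
\def\SS{\overline{\mathfrak S}}
\def\Sb{\overline{S}}
\def\M{\overline{\mathcal M}}
\def\Ber{\operatorname{Ber}}
\def\Spec{\operatorname{Spec}}
\def\p{\partial}
\def\e{\epsilon}
\def\lan{\langle}
\def\ran{\rangle}

\title[Extremal superconformal partition functions]
{Extremal superconformal partition functions\\ exist in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition functions required of an extremal $N=1$
superconformal field theory of central charge $12k$, the conjectural dual of
pure three-dimensional supergravity, exist in all genera for every $k\geq 3$.
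They are sections of a power of the Berezinian bundle on the moduli
superstacks of stable supercurves. Their expansions at Neveu--Schwarz nodes
are prescribed, below the weight $k/2$, by sewing the vacuum module into
partition functions of lower genus. We show that the prescribed expansions
are independent of local coordinates and agree where boundary divisors meet.
We then extend them from the boundary by means of a Kodaira-type vanishing
theorem on supermoduli space whose hypotheses do not depend on the genus.
For $k\geq 5$ the weight $k/2$ itself can be included in the gap.
\end{abstract}

\maketitle

\section{Motivation}

Witten \cite{Wi} proposed that pure three-dimensional supergravity with
negative cosmological constant is dual to a holomorphic $N=1$ superconformal
field theory of central charge $c=12k$ which is {\em extremal}: apart from the
vacuum, its Neveu--Schwarz sector has no superconformal primary fields of
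weight less than $k/2$. One may also forbid the weight $k/2$, and we treat
both conventions. The notion of extremality goes back to H\"ohn \cite{Ho}.
Theories with $k=1$ and $k=2$ are well known \cite{Du,DGH}, but there is no
construction for general $k$.

In the absence of a construction, one tests the proposal on partition
functions. In genus one the test is easy. Put
\[ K=q^{-1/2}\prod_{n\geq 1}(1+q^{n-1/2})^{24}=q^{-1/2}+24+276\,q^{1/2}+\cdots .\]
The Neveu--Schwarz character must be a polynomial in $K$ whose polar part is
that of the vacuum character. For $k=3$, say, it is
\[ K^3-72K^2+900K+\text{const}=q^{-3/2}+O(1).\]
Such a polynomial exists for any polar part, because the relevant moduli
space is a rational curve.

In higher genus, partition functions are sections of line bundles on moduli
spaces, related to each other at the boundary. This is the point of view of
Friedan--Shenker \cite{FS}; see \cite{CC} for a recent account in the bosonic
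case. Extremality prescribes the first terms of the expansion at a node in
terms of lower genera. The boundary now has positive dimension, so the
problem is overdetermined, and it might have no solution. For bosonic
extremal theories it was studied in genus two by Witten \cite{Wi} and byGaiotto--Yin \cite{GY}, who solved it for $c=48$ and $72$ and took this as
evidence that the theories exist. Yin \cite{Yin} proposed a conjectural
formula for the contribution of handlebodies in any genus.

Supersymmetry adds a difficulty. Correlators of the stress tensor are
derivatives of the partition function, but correlators of the supercurrent
are not, and they enter the prescribed expansions too. They are therefore
additional unknowns, subject to Ward identities and to boundary conditions of
their own. Together the unknowns form one section of a line bundle on the
moduli superstack of supercurves, which for $g\geq 5$ has no projection to
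the moduli of spin curves \cite{DW}. We know of no earlier solution of this
problem, for general $k$, in any genus greater than one.

\medskip

In this paper we solve it in all genera for every $k\geq 3$. In fact, any
solution given up to some genus can be continued to the next one. Our result
concerns partition functions only: we do not construct the field theories,
and claim no positivity or integrality above the gap.

The proof rests on the theory of stable supercurves of
Felder--Kazhdan--Polishchuk \cite{FKP}, on the action of the Neveu--Schwarz
algebra on Berezinian bundles \cite{Ma,Mx} (the super version of \cite{BS}),
on sewing in the manner of Tsuchiya--Ueno--Yamada \cite{TUY}, and on the
ampleness theorem of Cornalba--Harris \cite{CH}. Sections 2--4 set up the
language. The theorem is stated in Section 5 and proved in Sections 6--8.

\section{Supercurves and their moduli}

We work over $\CC$. By a {\em supercurve} we mean a proper $N=1$ super Riemann
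surface with nodes, as in \cite{FKP}, with no Ramond punctures. It may be
disconnected or unstable. The superstack $\fS$ of supercurves is smooth: it
is covered by the stacks of stable supercurves with Neveu--Schwarz punctures.
Let $\SS_g\subset\fS$, $g\geq 2$, be the substack of connected stable
supercurves of genus $g$. We need the following results of \cite{FKP}.

\medskip

(a) The superstack $\SS_g$ is smooth, proper and Deligne--Mumford, of
dimension $(3g-3\,|\,2g-2)$. Its reduction is the stack $\Sb_g$ of stable spin
curves.

(b) Nodes are of two types, Neveu--Schwarz (NS) and Ramond. Near an NS node, a
family over $\Spec A$ is described by the algebra $R_t$ with even generators
$z,w$, odd generators $\theta,\psi$, and relations
\begin{equation}\label{node}
zw=-t^2,\qquad z\psi=t\theta,\qquad w\theta=-t\psi,\qquad \theta\psi=0,
\end{equation}
where $t\in A$. At a Ramond node the even relation is $zw=t$. The parameters
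$t$ of the nodes are part of a local coordinate system on the moduli stack,
and define a Cartier divisor with normal crossings. We write it as $N+R$,
according to the type of the node. Curves with a distinguished NS node and an
ordering of its two branches correspond, by normalization at the node, to
supercurves with two NS punctures.

(c) At a spin curve $(C,S)$, the odd parts of the spaces of infinitesimal
automorphisms and deformations are $H^0$ and $H^1$ of
${\mathcal Hom}(S,\O_C)$. This description holds in families.

\medskip

It is convenient to regard $\Sb_g$ as the stack of twisted spin curves
\cite{AJ}. Then the universal curve $\pi:\C\to\Sb_g$ has $\mu_2$-points at the
NS nodes and carries a line bundle $\Sp$ with $\Sp^2=\omega_\pi$. At a node of
either type it has a chart $xy=t$. By (c) and Serre duality, the conormal
bundle of $\Sb_g$ in $\SS_g$ is, up to parity,
\[ F=\pi_*(\omega_\pi\otimes\Sp).\]

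The {\em Berezinian bundle} $\B$ on $\fS$ has the fiber
$\Ber R\Gamma(X,\O_X)$ at a supercurve $X$. Its even powers are multiplicative
under disjoint union.

Let $\lambda$ and $\delta$ be the pull-backs of the Hodge and boundary classes
from $\M_g$. The map $\Sb_g\to\M_g$ is finite on coarse spaces, simply
ramified along $N$, and \'etale elsewhere. Since
$K_{\M_g}=13\lambda-2\delta$ \cite{HM}, we have
\begin{equation}\label{canonical}
\delta=2N+R,\qquad K_{\Sb_g}=13\lambda-3N-2R.
\end{equation}
Chiodo's formula \cite{Ch} gives, with $\kappa_1=12\lambda-\delta$,
\[ c_1(R\pi_*\Sp)=-\frac{\kappa_1}{24}-\frac{2N}{24}+\frac{R}{12}
=-\frac{\lambda}{2}+\frac{R}{8}.\]
Over $\Sb_g$ the structure sheaf of the supercurve has even part $\O$ and odd
part $\Sp$. Hence
\begin{equation}\label{ber}
c_1(\B|_{\Sb_g})=\frac{3\lambda}{2}-\frac{R}{8}.
\end{equation}

\section{Correlators}

Fix $m=4k>0$. A {\em partition function} is an even section of $\B^m$ over an
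open substack of $\fS$. We recall how it gives rise to correlators.

A {\em framed} supercurve $X$ over $A$ is one with several NS punctures and
formal superconformal coordinates $(z_i,\theta_i)$ at them. Let $X^\circ$ be
the complement of the punctures, and put
\[ E=\bigoplus_i A((z_i))[\theta_i]=E_+\oplus E_-,\]
where $E_+$ involves the non-negative powers of the $z_i$, and $E_-$ the
negative ones. For a lattice $\Lambda\subset E$, let $\B(\Lambda)$ be the
Berezinian of the complex
\[ R\Gamma(X^\circ,\O)\oplus\Lambda\longrightarrow E.\]
Then $\B(E_+)$ is the fiber of $\B$ at $X$, and
$\B(\Lambda)=\B(\Lambda')\otimes\Ber(\Lambda/\Lambda')$ for
$\Lambda'\subset\Lambda$. Suppose that $\Lambda$ is the graph of a map
$E_+\to E_-$ which vanishes on a sublattice. The projection
$\Lambda\to E_+$ is the identity on that sublattice, and so defines an
isomorphism
\begin{equation}\label{proj}
\B(\Lambda)\cong\B(E_+).
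\end{equation}

Superconformal vector fields on a punctured disc have the basis
\[ L_n=-z^{n+1}\p_z-\tfrac{n+1}{2}z^n\theta\p_\theta,\qquad
G_r=z^{r+1/2}(\p_\theta-\theta\p_z),\]
where $n\in\ZZ$ and $r\in\ZZ+\frac12$. Let $v$ be such a field at the
punctures, and $\e$ a parameter of the same parity with $\e^2=0$. Replacing
$E_+$ by $(1+\e v)E_+$, and changing the coordinates accordingly, we obtain a
new framed supercurve. The isomorphism \eqref{proj} identifies its Berezinian
with that of $X$. Thus $v$ acts on sections of $\B^m$ over the stack of framed
supercurves. By the theorem of Manin \cite{Ma} (see also \cite{BS,Mx}), these
operators define commuting actions of the Neveu--Schwarz algebra, one for each
puncture, with central charge $c=3m=12k$. The central term is a supertrace of
operators in $E$, so that nodes of $X^\circ$ play no role here.

Let $V=\bigoplus_{h\in\frac12\ZZ}V_h$ be the vacuum module of this central
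charge. It is freely generated by a vector $1$ annihilated by $L_n$,
$n\geq -1$, and $G_r$, $r\geq -1/2$. As $c>3/2$, it is irreducible \cite{GK}.

A partition function $Z$, pulled back to framed supercurves, is annihilated
by the same fields, since they preserve $E_+$. Therefore
$1\otimes\cdots\otimes 1\mapsto Z$ extends to a homomorphism of modules
\[ V\otimes\cdots\otimes V\ \ni\ a\ \longmapsto\ \lan a\ran_Z .\]
Its values are the {\em correlators} of $Z$. Each of them is a section of
$\B^m$ depending on a finite jet of the framing.

\section{Sewing the vacuum}

Let $X'$ be a supercurve framed at two punctures by $(z,\theta)$ and
$(w,\psi)$, and suppose that $t^M=0$ for some $M\geq 1$. Solving \eqref{node}
on each of the two punctured discs, we embed the completed algebra $R_t$ into
$E$. Gluing it to $X'^{\,\circ}$ produces the {\em sewn} supercurve $X_t$.

The algebra $R_t$ has the topological basis
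$1,z^j,z^{j-1}\theta,w^j,w^{j-1}\psi$, $j\geq 1$. On the second disc
\[ z^j=\pm t^{2j}w^{-j},\qquad z^{j-1}\theta=\pm t^{2j-1}w^{-j}\psi,\]
and similarly with the discs interchanged. Thus $R_t$ is the graph of a map of
finite rank to $E_-$, defined on the hyperplane in $E_+$ where the two constant
terms agree. The difference of these terms trivializes the quotient by the
hyperplane. So projection identifies the Berezinians of $X_t$ and $X'$, as in
\eqref{proj}. We use this identification from now on.

For $t\neq 0$ the inversion $\iota_t$ given by $w=-t^2/z$, $\psi=t\theta/z$
sends a basis field of index $s$ to a multiple of $t^{2s}$ times the basis
field of index $-s$. Let $x$ be a basis field of positive index on one of the
discs. Together with its transform on the other disc, it forms a field which is
polynomial in $t$. Applying it to the four generators, one sees that it
preserves $R_t$. We call these the {\em node fields}.

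The inversion reverses the sign of the Neveu--Schwarz cocycle. Hence the graded
dual of $V$, twisted by $\iota_1$, is an irreducible module of lowest weight
$0$ and central charge $c$, that is, a copy of $V$. By Schur's lemma there is a
unique series
\[ \Omega_t=\sum_h t^{2h}\Omega_h,\qquad \Omega_h\in V_h\otimes V_h,\quad
\Omega_0=1\otimes 1,\]
annihilated by all $x\otimes 1+1\otimes\iota_t(x)$. In a field theory,
$\lan\Omega_t\ran_Z$ is the contribution of the vacuum module to the partition
function of $X_t$.

Let $\fD_M$ be the stack of supercurves with a distinguished NS node whose
parameter satisfies $t^M=0$. In other words, it is a branch of the divisor $MN$.

\medskip

{\tt Proposition 1.} {\em Let $Z$ be a partition function. Over the open part
of $\fD_M$ where normalization at the distinguished node lands in the domain of
$Z$, there is a unique section of $\B^m$ whose value on every sewn family $X_t$
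is $\lan\Omega_t\ran_Z$.}

\medskip

{\tt Proof.} First order the branches at the node. Let $\fF$ be the stack of
supercurves framed at two punctures. Sewing defines a map
\[ \sigma:\ \fF\times\Spec\CC[t]/(t^M)\longrightarrow\fD_M .\]
Both $\sigma$ and $\lan\Omega_t\ran_Z \bmod t^M$ depend on finite jets of the
framing only.

At $t=0$, the map $\sigma$ is a torsor under the connected group of changes of
coordinates at the two punctures. By (b), the local equation of $\fD_1$ in
$\fD_M$ pulls back to a unit times $t$. It follows that $\sigma$ is smooth and
surjective, with connected fibers. A section of $\sigma^*\B^m$ therefore
descends, and does so uniquely, if it is constant along the fibers.

Node fields are tangent to the fibers, since they preserve $R_t$. So are the
generators of the two rescalings
\[ (z,\theta,t)\mapsto(a^2z,a\theta,at),\qquad
(w,\psi,t)\mapsto(a^2w,a\psi,at).\]
At $t=0$ these fields reduce to all the $L_n$ and $G_r$ of non-negative index
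on the two discs. By Nakayama's lemma they span the tangent spaces to the
fibers.

The rescalings preserve $E_\pm$, and hence our identification of Berezinians.
They multiply $\lan\Omega_h\ran_Z$ by $a^{-2h}$ and $t^{2h}$ by $a^{2h}$. So
$\lan\Omega_t\ran_Z$ is invariant under them.

A node field $v$ annihilates $\Omega_t$, and hence $\lan\Omega_t\ran_Z$, in the
sense of the action of Section 3. We have to compare this action with
differentiation along the fibers of $\sigma$. The latter is defined by the
chain of isomorphisms
\[ \B((1+\e v)E_+)\cong\B((1+\e v)R_t)=\B(R_t)\cong\B(E_+),\]
and the former by direct projection. Both are given by linear algebra in $E$.
Their ratio is thus $1+\e s(v)$, where $s(v)\in\CC[t]/(t^M)$ is linear in $v$
and does not depend on the curve. The rotation
\[ (z,\theta,w,\psi)\mapsto(a^2z,a\theta,a^{-2}w,a^{-1}\psi)\]
preserves $t$, $E_\pm$ and $R_t$, and therefore $s$. It multiplies $v$ by a
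non-trivial power of $a$. Hence $s(v)=0$, and the section descends.

Finally, interchanging the branches and replacing $t$ by $-t$ preserves the
relations \eqref{node}. It preserves $\Omega_t$ by uniqueness. It changes the
identification of Berezinians at most by a sign, which disappears in $\B^m$. So
the ordering of the branches is immaterial. $\square$

\section{Extremal systems of partition functions}

On a smooth supercurve of genus $0$, the cohomology of $\O$ consists of the
constants. This trivializes $\B$, and we put $Z_0=1$. Let $\SS_1$ denote the
stack of irreducible supercurves of genus $1$, smooth or nodal. Given sections
\[ Z_g\in H^0(\SS_g,\B^{4k}),\qquad g=1,2,\dots,\]
define a partition function $Z$ on disconnected curves as the product over the
connected components.

\medskip

{\tt Definition.} A finite or infinite sequence $Z_1,Z_2,\dots$ has {\em gap}
$M/2$ if
\begin{equation}\label{gap}
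Z_g(X_t)\equiv\lan\Omega_t\ran_Z \pmod{t^M}
\end{equation}
for every family $X_t$ in $\SS_g$ sewn from a smooth framed family $X'$.

\medskip

Here the node may be separating or not. In both cases the components of $X'$
have genus less than $g$. The condition says that below the weight $M/2$ only
descendants of the vacuum pass through an NS node. The two conventions of
extremality correspond to $M=k$ and $M=k+1$.

\medskip

{\tt Theorem.} {\em Let $k\geq 3$ and $M=k$, or let $k\geq 5$ and $M=k+1$. Then
there is an infinite sequence of partition functions of central charge $12k$
with gap $M/2$. More precisely:

{\em (i)} A section $Z_1$ with gap $M/2$ exists. On the component of even spin
structures it is unique if $M=k+1$, and depends on one parameter if $M=k$.

{\em (ii)} For $g\geq 2$, every sequence $Z_1,\dots,Z_{g-1}$ with gap $M/2$ can
be continued by a section $Z_g$. The continuations form an affine space of
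dimension $\chi\big(\SS_g,\B^{4k}(-MN)\big)$.}

\medskip

{\tt Remarks.} (1) In the Ramond sector, supersymmetry and unitarity require the
weights to be at least $c/24=k/2$. This condition is built into the regularity
of $Z_g$. Indeed, by \eqref{ber}, the restriction of $\B^{4k}$ to spin curves
has class $\frac c2\lambda-\frac{c}{24}R$.

(2) The restriction of $Z_g$ to $\Sb_g$ is the partition function in the usual
sense. The terms of higher order in the odd moduli encode the correlators of
the supercurrent.

(3) The theorem leaves open the gap $(k+1)/2$ for $k=3,4$.

\section{Gluing the boundary data}

Fix $g\geq 2$ and a sequence $Z_1,\dots,Z_{g-1}$ with gap $M/2$. In this section
$k$ and $M$ are arbitrary positive integers. Normalizing a stable curve at a node
may leave an unstable component, and we deal with this case first.

\medskip

{\tt Lemma.} {\em The partition function $Z$ extends regularly to supercurves
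consisting of a smooth curve $Y$ of genus less than $g$ and a smooth rational
curve joined at one node. At this node \eqref{gap} holds to all orders in $t$.}

\medskip

{\tt Proof.} The node is separating, hence of NS type. A neighborhood in $\fS$
is covered by the curves $X_t$ sewn from deformations of $Y$ and from
$\PP^{1|1}$ with its global coordinates $(w,\psi)$. The functions $z=-t^2/w$ and
$\theta=-t\psi/w$ are regular at $w=\infty$. They define a contraction
$X_t\to Y$, which is an isomorphism for $t\neq 0$. It induces an isomorphism on
$R\Gamma(\O)$ for all $t$, since $\O$ has no cohomology on $\PP^{1|1}$ other
than the constants. The pull-back of $Z(Y)$ is the required extension.

Rescaling of $(w,\psi)$ is an automorphism of $\PP^{1|1}$ acting trivially on
its Berezinian. Hence both $Z(X_t)$ and $\lan\Omega_t\ran_Z$ are invariant under
$t\mapsto at$. They are therefore equal to their common constant term $Z(Y)$.
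$\square$

\medskip

{\tt Proposition 2.} {\em There is a section $P$ of $\B^m$ over the closed
substack $MN\subset\SS_g$ such that a section $Z_g$ satisfies \eqref{gap} if and
only if $Z_g|_{MN}=P$.}

\medskip

{\tt Proof.} The sheaf $\B^m|_{MN}$ has a finite filtration whose quotients are
vector bundles on the normal crossing divisor $N\subset\Sb_g$. This divisor is
Cohen--Macaulay. So sections are determined by their restrictions to a dense open
subset, and extend across subsets of codimension at least $2$ in $N$. It is thus
enough to construct $P$ near curves $X$ with at most two nodes.

Let $a$ be an NS node of such a curve, and $X^a$ the normalization at $a$. The
connected components of $X^a$ have genus less than $g$. At most one of them has a
node, and this one either belongs to some $\SS_h$, $h\geq 1$, or is of the kind
described in the Lemma. Hence $Z$ is defined near $X^a$. Proposition 1 provides a
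section $P_a$ of $\B^m$ modulo $t_a^M$. If $a$ is the only NS node, we put
$P=P_a$.

Suppose that $X$ has a second NS node $b$. In view of the exact sequence
\[ 0\to\O/(t_a^Mt_b^M)\to\O/(t_a^M)\oplus\O/(t_b^M)\to\O/(t_a^M,t_b^M),\]
we need to show that $P_a\equiv P_b$ modulo $(t_a^M,t_b^M)$. This can be checked
on curves sewn from a smooth supercurve $X''$ framed at four punctures, because
double sewing is smooth and surjective, as in Proposition 1.

Sew $X''$ at $b$ only. By the gap condition in lower genus, or by the Lemma, the
partition function of the resulting curve is $\lan\Omega_{t_b}\ran_Z$ modulo
$t_b^M$. This is an identity over the whole stack of framed curves $X''$, so we
may apply to it the Neveu--Schwarz operators at the two punctures lying over $a$.
These operators leave $t_b$ fixed. They commute with sewing at $b$, and with its
identification of Berezinians, because they involve different summands of $E$.
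Applying the operators which create $\Omega_{t_a}$ from the vacuum, we find
\[ P_a\equiv\lan\Omega_{t_a}\otimes\Omega_{t_b}\ran_Z \pmod{t_a^M,\ t_b^M}.\]
Both tensors are even, so the right hand side is symmetric in $a$ and $b$. Thus
$P_a$ and $P_b$ glue.

No choices were made, and therefore the local sections define a section $P$ on
the stack. The condition \eqref{gap} says that $Z_g=P$ on the dense open part of
$MN$ formed by curves with one node. $\square$

\section{A vanishing theorem on supermoduli space}

{\tt Proposition 3.} {\em Let $m$ and $M$ be integers, and $x\geq 0$ a rational
number such that
\[ \frac{3m}{2}-13>11x.\]
Put $\alpha=2x-M+3$ and $\beta=x-\frac m8+2$. Suppose that
$0\leq\alpha,\beta\leq 1$, and in the case $x=0$ suppose that $\alpha,\beta<1$.
Then for all $g\geq 2$ and $i>0$,}
\[ H^i\big(\SS_g,\B^m(-MN)\big)=0.\]

{\tt Proof.} Filter $\B^m(-MN)$ by the powers of the ideal of $\Sb_g$. The
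filtration is finite, and its quotients are, up to parity,
\[ K_{\Sb_g}\otimes A\otimes\textstyle\bigwedge^nF,\qquad 0\leq n\leq 2g-2,\]
where $A=\B^m(-MN)|_{\Sb_g}\otimes K_{\Sb_g}^{-1}$. Since $\bigwedge^nF$ is a
direct summand of $F^{\otimes n}$, it suffices to prove that
\begin{equation}\label{vanish}
H^i\big(\Sb_g,K_{\Sb_g}\otimes A\otimes F^{\otimes n}\big)=0
\qquad\text{for } i>0,\ n\geq 0.
\end{equation}

By \eqref{canonical} and \eqref{ber},
\[ c_1(A)=\Big(\frac{3m}{2}-13\Big)\lambda-(M-3)N-\Big(\frac m8-2\Big)R
=H+\Gamma,\]
where
\[ H=\Big(\frac{3m}{2}-13\Big)\lambda-x\delta,\qquad \Gamma=\alpha N+\beta R.\]
According to \cite{CH}, the class $a\lambda-b\delta$ is ample on $\M_g$ when
$a>11b>0$. So if $x>0$, then $H$ is ample on the coarse space of $\Sb_g$. It stays
ample when we move a small multiple of $\Gamma$ from $\Gamma$ to $H$. If $x=0$,
then $H$ is a positive multiple of the nef and big class $\lambda$. In either case
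we may assume that $H$ is nef and big, and that $\alpha,\beta<1$.

Let $\rho:Y\to\Sb_g$ be the $n$-th fiber power of the twisted universal curve
$\C$. Denote by $\omega_j$ and $\Sp_j$ the pull-backs of $\omega_\pi$ and $\Sp$
from the $j$-th factor. Then
$K_Y=\rho^*K_{\Sb_g}\otimes\omega_1\otimes\cdots\otimes\omega_n$. The bundle $\Sp$
has positive degree on every component of every fiber, so that
$R^1\pi_*(\omega_\pi\otimes\Sp)=0$. By the K\"unneth formula, the group in
\eqref{vanish} is
\begin{equation}\label{onY}
H^i\big(Y,\ K_Y\otimes\rho^*A\otimes\Sp_1\otimes\cdots\otimes\Sp_n\big).
\end{equation}

Locally $Y$ is given over $\Sb_g$ by equations $x_jy_j=t_{e(j)}$, where the $t_e$
are the parameters of the nodes. It is therefore toroidal and Gorenstein, with
reduced toroidal boundary $\rho^*(N+R)$. In particular $(Y,0)$ is klt and
$(Y,\rho^*(N+R))$ is log canonical. Hence $(Y,\rho^*\Gamma)$ is klt.

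The relative dualizing sheaf of the universal stable curve is nef, by Arakelov's
theorem (see \cite{ACG}, Chapter XIV). Thus the class
\[ D=\rho^*H+\tfrac12(\omega_1+\cdots+\omega_n)\]
is a sum of nef classes. It is big on each component of $Y$, because
\[ (\rho^*H)^{3g-3}\cdot\omega_1\cdots\omega_n=(2g-2)^n\,H^{3g-3}>0.\]
The line bundle in \eqref{onY} has class $K_Y+\rho^*\Gamma+D$. The
Kawamata--Viehweg theorem says that such a bundle has no higher cohomology when
$(Y,\rho^*\Gamma)$ is klt and $D$ is nef and big. It holds on proper
Deligne--Mumford stacks with projective coarse space: one passes to a log
resolution and applies \cite{MO}. This proves \eqref{vanish}. $\square$

\medskip

{\tt Proof of part (ii) of the Theorem.} Take $m=4k$.

If $M=k\geq 3$, put $x=(k-3)/2$. Then $\alpha=0$, $\beta=1/2$, and
\[ 6k-13-11x=(k+7)/2>0.\]

If $M=k+1$ and $k\geq 5$, put $x=(k-2)/2>0$. Then $\alpha=0$, $\beta=1$, and
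\[ 6k-13-11x=(k-4)/2>0.\]

In both cases Proposition 3 applies, and so the sequence
\[ 0\to H^0\big(\B^{4k}(-MN)\big)\to H^0\big(\B^{4k}\big)\to
H^0\big(\B^{4k}|_{MN}\big)\to 0\]
is exact. The continuations $Z_g$ are the preimages of the section $P$ of
Proposition 2. They form an affine space over the first term, whose dimension is
the Euler characteristic since the higher cohomology vanishes. $\square$

\section{Genus one}

It remains to start the induction, that is, to prove part (i).

At an NS node of an irreducible curve of genus $1$, the spin sheaf is the direct
image of $\O_{\PP^1}(-1)$, and so the spin structure is even. Thus \eqref{gap}
imposes no condition on the odd component of $\SS_1$. We may take any section
there, for instance zero.

On the even component, $\Sp$ has no cohomology, and neither has
$\Sp^{-1}\cong\Sp$. By (c) there are no odd deformations or automorphisms. Hence
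this component is the ordinary stack of even spin curves of genus $1$, and $\B$
is its Hodge bundle. Sections of $\B^{4k}$ are then holomorphic modular forms of
weight $4k$ for the group generated by $\tau\mapsto\tau+2$ and
$\tau\mapsto-1/\tau$. The divisor $N$ is the cusp $\infty$, with the local
parameter $q^{1/2}=e^{\pi i\tau}$.

Put $\vartheta=\sum_{n\in\ZZ}q^{n^2/2}$, so that $K=\vartheta^{12}/\eta^{12}$. The
function $K$ is a coordinate on the modular curve, with its pole at $\infty$. Both
$K$ and the weight $4$ form $\vartheta^8$ have a simple zero at the other cusp and
no further zeros. Our space of modular forms therefore has the basis
\[ \vartheta^{8k}K^{-j}=q^{j/2}+\cdots,\qquad j=0,1,\dots,k.\]

By Proposition 1, applied to $Z_0=1$, the condition \eqref{gap} prescribes the
expansion of $Z_1$ modulo $q^{M/2}$. The basis shows that any such prescription
has exactly one solution when $M=k+1$, and a line of solutions when $M=k$. This
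completes the proof of the Theorem. $\square$

\medskip

{\tt Remark.} To return to the normalization of Section 1, write
$Z_1=(\eta^3/\vartheta)^{4k}\chi$. Then $\chi$ is a polynomial of degree $k$ in
$K$. For the standard framing of $\PP^{1|1}$ at $0$ and $\infty$, the sewn curve
has $q^{1/2}=\pm t$, and $\lan\Omega_t\ran$ is the graded dimension of $V$. The
identification of Berezinians is diagonal in the monomial basis, and contributes
the $4k$-th power of $\prod_{n\geq 1}(1-q^n)^2(1+q^{n-1/2})^{-2}$. So in genus one
the condition \eqref{gap} takes the form familiar from \cite{Wi}:
\[ \chi=q^{-k/2}\Big(\prod_{n\geq 2}\frac{1+q^{n-1/2}}{1-q^n}+O(q^{M/2})\Big).\]

\end{document}
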